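\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pol}[1]{\langle #1\rangle}
\newcommand{\wild}{{*}}

\title{A short construction of integer tilings without fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruce and {\L}aba proved that, for any $d\geq 8$ distinct primes, there is an integer cube tiling of period $p_1^2\cdots p_d^2$ that contains no fiber. Their proof takes Mackey's counterexample to Keller's conjecture as given and changes its periods one coordinate at a time. We give a short, explicit construction that assumes no results on cube tilings.
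\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Two sets $A,B\subset\ZZ_M$ form a {\em tiling}, written $A\oplus B=\ZZ_M$, if each residue mod $M$ equals $a+b$ for exactly one pair $(a,b)\in A\times B$. This is the same as an $M$-periodic tiling of the integers by translates of $A$. If $p_1,\dots,p_d$ are the prime factors of $M$, a {\em fiber} is a coset of one of the subgroups
$$
F_i=(M/p_i)\ZZ_M,\qquad |F_i|=p_i.
$$
A fiber inside a tile can often be shifted so as to simplify the tiling. This is a basic step in the work of {\L}aba and Londner \cite{LL} on the Coven-Meyerowitz conjecture \cite{CM}, and one would like to know when such a fiber is available. In the terminology of Bruce and {\L}aba \cite{BL}, the question is whether a tiling has the following integer Keller property.

\medskip\noindent
{\bf (IKP2)} The set $A$ contains a fiber.

\subsection{Keller's conjecture}
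The name refers to Keller's conjecture \cite{Keller} that every tiling of $\RR^d$ by translates of the unit cube has two cubes with a common facet. The conjecture holds for $d\leq 6$ by the work of Perron \cite{Perron}, and for $d=7$ by that of Brakensiek, Heule, Mackey, and Narv\'aez \cite{BHMN}. Lagarias and Shor \cite{LS} disproved it for $d\geq 10$, and Mackey \cite{Mackey} for $d\geq 8$. A fiber corresponds to an entire column of cubes. {\L}ysakowska and Przes{\l}awski \cite{LP} showed that columns always exist when $d\leq 6$.

\subsection{Results}

\begin{definition}\label{def-cube}
Let $M=p_1^2\cdots p_d^2$ for distinct primes $p_i$, and put $M_i=M/p_i^2$. A tiling $A\oplus B=\ZZ_M$ is an {\em integer cube tiling} if
$$
B=\{c_1M_1+\dots+c_dM_d:\ c_i\in\ZZ,\ 0\leq c_i<p_i\}.
$$
\end{definition}

We give a new proof of the main negative result of \cite{BL}, which is Theorem 1.6 in the arXiv version. The bound in the last sentence below comes with the proof.

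\begin{theorem}\label{main}
For every $d\geq 8$ and all distinct primes $p_1,\dots,p_d$, some integer cube tiling $A\oplus B=\ZZ_M$ fails (IKP2). In fact, $A$ can be chosen so that $|A\cap(u+F_i)|\leq\lceil p_i/2\rceil$ for all $u\in\ZZ_M$ and all $i$.
\end{theorem}

The proof in \cite[Section 7]{BL} quotes Mackey's theorem and then rearranges his tiling of $\RR^d$ in $d$ stages, following Szab\'o \cite{Sz}. Covering, disjointness, and four further properties have to be checked at each stage. We replace this induction by the single formula (\ref{def-A}), which converts a suitable set of words in four letters into a tiling with the required periods. We also construct that set of words, so that Mackey's theorem need not be quoted. Its 256 words are never listed or compared in pairs. They form five products, arranged as in the familiar pinwheel dissection of a square into five rectangles, and the factors are read from one small table.

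Several ingredients come from earlier work. The encoding of cube tilings by words is due to Corr\'adi and Szab\'o \cite{CS}. Interpreting the letters as arbitrary pairs of complementary sets is a standard device in the theory of polybox codes \cite{KP}; see also \cite[Section 2]{Kis}. Concatenation of disjoint blocks and stacking are both used by Lagarias and Shor \cite{LS}, and our table is derived from their blocks (Remark \ref{rem-LS}). The existence statement in Proposition \ref{prop-code} is due to Mackey \cite{Mackey}. We have not compared our set of words with his, and do not claim that it is a new example.

Section \ref{sec-codes} reduces the problem to one about words. We solve that problem in Section \ref{sec-construction}, and deduce Theorem \ref{main} in Section \ref{sec-proof}.

\section{From codes to tilings}\label{sec-codes}

A {\em code of length $d$} is a set of words $K\subset\{0,1,2,3\}^d$. To the letters $0,1,2,3$ in position $i$ we attach, respectively, the polynomials
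$$
s_i,\qquad t_i,\qquad 1-s_i,\qquad 1-t_i.
$$
For a word $w$, let $\pol{w}$ be the product of the polynomials attached to its letters. Put $\pol{K}=\sum_{w\in K}\pol{w}$.

\begin{definition}
A code $K$ is {\em complete} if $\pol{K}=1$ identically. It is {\em separated} if no two of its words differ in exactly one position.
\end{definition}

Given integers $p_1,\dots,p_d\geq 2$, let
$$
G=\prod_{i=1}^d\ZZ_{p_i^2},\qquad R=\prod_{i=1}^d\{0,1,\dots,p_i-1\}\subset G.
$$
A {\em line in direction $i$} is a subset of $G$ obtained by fixing all coordinates but the $i$-th.

\begin{lemma}\label{lem-transfer}
Suppose that there is a complete separated code $K$ of length $d$. Then there is a tiling $T\oplus R=G$ such that, for each $i$, every line in direction $i$ contains at most $\lceil p_i/2\rceil$ points of $T$.
\end{lemma}

\begin{proof}
Define four pairwise disjoint subsets of $\ZZ_{p_i^2}$ by
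\begin{align*}
D_i(0)&=\{kp_i:\ 0\leq k<p_i,\ k\text{ even}\}, & D_i(1)&=D_i(0)+1,\\
D_i(2)&=\{kp_i:\ 0\leq k<p_i,\ k\text{ odd}\}, & D_i(3)&=D_i(2)+1,
\end{align*}
and let $T$ be the disjoint union
\begin{equation}\label{def-A}
T=\bigcup_{w\in K}D(w),\qquad D(w)=D_1(w_1)\times\dots\times D_d(w_d).
\end{equation}

By division with remainder, each sum $I_i(a)=D_i(a)+\{0,\dots,p_i-1\}$ is direct, $I_i(2)$ is the complement of $I_i(0)$, and $I_i(3)$ is the complement of $I_i(1)$. The number of ways to write a given $z\in G$ as an element of $D(w)$ plus an element of $R$ is therefore $\prod_i\mathbf{1}_{I_i(w_i)}(z_i)$. This is the value of $\pol{w}$ at
$$
s_i=\mathbf{1}_{I_i(0)}(z_i),\qquad t_i=\mathbf{1}_{I_i(1)}(z_i).
$$
Since $K$ is complete, these values add up to $1$. Hence $T\oplus R=G$.

If a line in direction $i$ meets both $D(w)$ and $D(w')$, where $w,w'\in K$, then $w_j=w'_j$ for all $j\neq i$. Since $K$ is separated, $w=w'$. Thus the line meets at most one of the sets in (\ref{def-A}), and it does so in $|D_i(w_i)|\leq\lceil p_i/2\rceil$ points.
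\end{proof}

\section{Construction of the code}\label{sec-construction}

\subsection{Setup}
For codes $U$ and $V$, let $UV$ be the set of all concatenations $uv$ with $u\in U$ and $v\in V$. Then $\pol{UV}=\pol{U}\otimes\pol{V}$, where $\otimes$ denotes multiplication after the variables of the second factor have been renumbered to follow those of the first. We also allow a symbol $\wild$ in a word, and attach to it the polynomial $1$. For example, $\pol{01}+\pol{03}=\pol{00}+\pol{02}=\pol{0\wild}$.

\begin{lemma}\label{lem-sep}
Let $U_1,\dots,U_m$ be pairwise disjoint separated codes of a common length, and let $V_1,\dots,V_m$ be another such family. Then the codes $U_kV_k$ are pairwise disjoint, and their union is separated.
\end{lemma}

\begin{proof}
Each $U_kV_k$ is separated because both factors are. Words $uv$ and $u'v'$ from different products satisfy both $u\neq u'$ and $v\neq v'$.
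\end{proof}

\subsection{Five codes of length 4}

\begin{lemma}\label{lem-five}
There are pairwise disjoint separated codes $W,X,Y,X',Y'$ of length $4$ such that
\begin{equation}\label{three}
\pol{W}+\pol{X}+\pol{Y}=\pol{X}+\pol{X'}=\pol{Y}+\pol{Y'}=1.
\end{equation}
\end{lemma}

\begin{proof}
Column $k$ of the table below is headed by a set $P_k$ of prefixes. Each of the last five rows defines the code $\bigcup_k P_k\{v_k\}$, where $v_k$ is its entry in column $k$ and blank cells are skipped. For instance, $X=\{2001,1212,3123,0330\}$.
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|cccccccc}
k   & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7\\
P_k & \{01,22\} & \{20\} & \{00,32\} & \{12\} & \{10,33\} & \{31\} & \{11,23\} & \{03\}\\
\hline
W   & 00 &    & 02 &    & 22 &    & 20 &   \\
X   &    & 01 &    & 12 &    & 23 &    & 30\\
Y   &    & 03 &    & 32 &    & 21 &    & 10\\
X'  & 31 & 21 & 11 & 10 & 13 & 03 & 33 & 32\\
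Y'  & 13 & 23 & 33 & 30 & 31 & 01 & 11 & 12
\end{array}
$$
The sets $P_k$ are separated and pairwise disjoint. Below the horizontal line, no row repeats an entry, so the five codes are separated by Lemma \ref{lem-sep}. No column repeats an entry either, so they are pairwise disjoint.

We read the index $k$ mod $8$. For even $k$,
\begin{equation}\label{even}
\pol{P_{k-1}}+\pol{P_k}+\pol{P_{k+1}}=1.
\end{equation}
Indeed, for $k=0,2,4,6$, the four words involved pair off from left to right to give
$$
\pol{0\wild}+\pol{2\wild},\qquad \pol{\wild0}+\pol{\wild2},\qquad
\pol{1\wild}+\pol{3\wild},\qquad \pol{\wild1}+\pol{\wild3}.
$$
Now fix one of the three groups of rows in (\ref{three}), and let $c_k$ be the sum of the polynomials of its entries in column $k$. For odd $k$ we have $c_k=c_{k-1}+c_{k+1}$. Each side is a sum of two entries, and their common value is as follows:
$$
\begin{array}{c|cccc}
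 & k=1 & k=3 & k=5 & k=7\\
\hline
W,X,Y & \pol{0\wild} & \pol{\wild2} & \pol{2\wild} & \pol{\wild0}\\
X,X'  & \pol{\wild1} & \pol{1\wild} & \pol{\wild3} & \pol{3\wild}\\
Y,Y'  & \pol{\wild3} & \pol{3\wild} & \pol{\wild1} & \pol{1\wild}
\end{array}
$$
In particular, $c_0+c_2+c_4+c_6=c_1+c_5=1$. By (\ref{even}), the corresponding sum in (\ref{three}) is
\[
\sum_k\pol{P_k}\otimes c_k
=\sum_{k\text{ even}}\big(\pol{P_{k-1}}+\pol{P_k}+\pol{P_{k+1}}\big)\otimes c_k
=\sum_{k\text{ even}}1\otimes c_k=1.\qedhere
\]
\end{proof}

\begin{remark}\label{rem-LS}
Up to reordering positions and renaming letters, $W\cup Y$, $X'$, and $X$ are the blocks $S_0$, $S_0'$, and $S_2$ of \cite[Table 2]{LS}, which Lagarias and Shor extracted from an example in \cite{CS}. Interchanging the letters $1$ and $3$ in the last two positions fixes $W$ and swaps $X$ with $Y$. The fifth code $Y'$ is the image of $X'$ under this symmetry.
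\end{remark}

\subsection{The pinwheel}

\begin{proposition}\label{prop-code}
There is a complete separated code of every length $d\geq 8$.
\end{proposition}

\begin{proof}
For $d=8$, take
$$
K=WW\ \cup\ XX'\ \cup\ YY'\ \cup\ Y'X\ \cup\ X'Y.
$$
Each code of Lemma \ref{lem-five} occurs once as a left factor and once as a right factor. By Lemma \ref{lem-sep}, the union is disjoint and $K$ is separated. Write $x=\pol{X}$, $y=\pol{Y}$, and $f=x+y$. By (\ref{three}), the first product contributes $(1-f)\otimes(1-f)$ to $\pol{K}$, and the other four contribute
$$
x\otimes(1-x)+y\otimes(1-y)+(1-y)\otimes x+(1-x)\otimes y
=f\otimes1+1\otimes f-f\otimes f.
$$
Hence $\pol{K}=1$.

To increase the length by one, let $K$ be any complete separated code, and form $K^+$ by adding $1$ mod $4$ to the first letter of each word. Then $K^+$ is separated. It is also complete, since $\pol{K^+}$ arises from $\pol{K}$ by the substitution $(s_1,t_1)\mapsto(t_1,1-s_1)$. As $K$ is separated, $K\cap K^+=\emptyset$. The code $K\{0\}\cup K^+\{2\}$ is therefore separated by Lemma \ref{lem-sep}, and its polynomial is $1\otimes(\pol{0}+\pol{2})=1$.
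\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

Let $T\oplus R=G$ be the tiling given by Proposition \ref{prop-code} and Lemma \ref{lem-transfer}. By the Chinese Remainder Theorem, $\pi(z)=z_1M_1+\dots+z_dM_d$ is an isomorphism from $G$ onto $\ZZ_M$. It maps $R$ onto the set $B$ of Definition \ref{def-cube}, so that $A=\pi(T)$ satisfies $A\oplus B=\ZZ_M$. Since $M/p_i=p_iM_i$, the preimage of a fiber $u+F_i$ lies on a line in direction $i$. Therefore
$$
|A\cap(u+F_i)|\leq\lceil p_i/2\rceil<p_i,
$$
and $A$ contains no fiber. \qed

\begin{remark}
The set $B$ contains no fiber either, because no two of $0,1,\dots,p_i-1$ are congruent mod $p_i$.
\end{remark}

\begin{remark}
Lemma \ref{lem-transfer} allows $p_1=\dots=p_d=2$, in which case $T=K$. The unit cubes with corners in $\frac12K+2\ZZ^d$ then tile $\RR^d$, and no two of them have a common facet. Thus the argument also reproves Mackey's theorem.
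\end{remark}

\end{document}
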